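\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem{letteredcor}[letteredthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FreeEq}{\stackrel{\mathrm{fr}}{=}}

\title{A short proof of Dison's isoperimetric inequalities\\ for coabelian subdirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a virtually-full, virtually-coabelian subgroup of corank $r$ in a direct product of $n\geq 3$ finitely presented groups. Dison proved that $H$ is finitely presented, is at most quadratically distorted, and has isoperimetric function $\rho^{2r}\alpha$, where $(\alpha,\rho)$ is an area-radius pair for the product. He gave a second bound for $n\geq 2r$. We give a short proof of all these statements. It rests on one formula, in which the vertices of a triangulated filling are given three colours and each colour moves one factor.

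The proof also replaces $\rho^{2r}\alpha$ by $\rho^2\alpha$. For free factors this is a quartic bound in every corank. The previous uniform bound had degree nine.
\end{abstract}

\section{Introduction}

The Dehn function of a finitely presented group records how many relators are needed to show that a word of given length is trivial. It is easy to bound for a direct product in terms of the factors, but subgroups of direct products are much harder to control. Those lying above the commutator subgroup already include the Stallings--Bieri groups, which need not be finitely presented, or even finitely generated, when there are few factors.

A subgroup $H$ of $D=\Gamma_1\times\dots\times\Gamma_n$ is \emph{virtually-full} if every $\Gamma_iH$ has finite index in $D$. It is \emph{virtually-coabelian} if it contains $[D_0,D_0]$ for some $D_0$ of finite index in $D$. Its \emph{corank} is then the dimension of $(D_0/(D_0\cap H))\otimes\Q$, which does not depend on $D_0$. Our purpose is to reprove the main theorem of Dison's thesis \cite[Theorem~A, restated as Theorem~11.3]{Dison}.

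\begin{letteredthm}[Dison]\label{A}
Let $H\leq D=\Gamma_1\times\dots\times\Gamma_n$ be virtually-full and virtually-coabelian, of corank $r$.
\begin{enumerate}
\item If $n\geq2$ and the $\Gamma_i$ are finitely generated, then $H$ is finitely generated and its distortion function in $D$ is $O(l^2)$.
\end{enumerate}
Assume from here on that $n\geq3$ and that the $\Gamma_i$ are finitely presented.
\begin{enumerate}\setcounter{enumi}{1}
\item $H$ is finitely presented.
\item Given an area-radius pair $(\alpha_i,\rho_i)$ for a finite presentation of each $\Gamma_i$, put
\[
\alpha(l)=\max\{l^2,\alpha_1(l),\dots,\alpha_n(l)\},\qquad
\rho(l)=\max\{l,\rho_1(l),\dots,\rho_n(l)\}.
\]
Then $H$ has isoperimetric function $\rho^{2r}\alpha$.
\item If $n\geq2r$, then $H$ has isoperimetric function $\beta(l)=l\beta_1(l^2)+\beta_2(l)$, where $\beta_1,\beta_2$ are the Dehn functions of finite presentations of $D_1=\Gamma_1\times\dots\times\Gamma_{n-r}$ and $D_2=\Gamma_{n-r+1}\times\dots\times\Gamma_n$.
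\end{enumerate}
\end{letteredthm}

Up to finite index, $H$ is the kernel of a map to $\Z^r$. Dison proves (3) by filling a loop in $D$ and pulling the filling down to the kernel, one coordinate of $\Z^r$ at a time. Each round costs a factor $\rho^2$ and relies on a case-by-case calculation with relators. He obtains (1) from fibre products and (4) from a semidirect product decomposition.

The closest later work is that of Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{AI}. For free factors they push in all coordinates at once, by means of explicit presentations and long computations, and obtain the bounds $l^9$, $l^5$ and $l^4$ for $n=3$, $n=4$ and $n\geq5$ respectively. A different method, due to Carter and Forester \cite{CF} and developed in \cite{KL,BGM,AII}, requires splitting hypotheses or many factors relative to $r$. Where it applies it is often sharp, and in \cite{KL} it is used to improve (4). It does not cover (3) in general.

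The proof given here needs no explicit presentation of $H$, no induction on $r$ and no case analysis of relators. It yields the following bounds, from which (3) and (4) will follow.

\begin{letteredthm}\label{B}
In the setting of Theorem~\ref{A}, let $n\geq3$ and let the $\Gamma_i$ be finitely presented, with Dehn functions $\delta_i$.
\begin{enumerate}
\item $H$ has isoperimetric function $\rho^2\alpha$, whatever its corank.
\item If $n>r$, then $H$ has isoperimetric function $l^4+\delta_1(l)+\dots+\delta_n(l)$.
\end{enumerate}
\end{letteredthm}

For $m\geq r$, let $K^n_m(r)$ be the kernel of the map $(F_m)^n\to\Z^r$ which sends the first $r$ basis elements of each free factor to the standard basis, and kills the others. Combining Theorem~\ref{B} with a lower bound from \cite{AII} gives:

\begin{letteredcor}\label{C}
For $n\geq3$ the group $K^n_m(r)$ has isoperimetric function $l^4$. For $n=3$ and $r\geq2$ its Dehn function is exactly quartic.
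\end{letteredcor}

The idea of the proof is as follows. A point $g\in D$ can be moved into the kernel by travelling in any one factor, along a path whose image in $\Z^r$ is nearly straight. Because the paths are straight, the journey can also be shared among the factors in any proportions adding up to $1$. The difficulty is that the paths for two neighbouring points may diverge, as they do in a free group. We never have to compare them: we colour the vertices of a filling so that neighbours use different factors, and take barycentric coordinates as the proportions. A path needs two colours and a disc needs three. This accounts for the hypotheses $n\geq2$ and $n\geq3$.

Several ingredients are borrowed. The strategy of pushing fillings into a kernel comes from \cite{GS,Dison,ABDDY}, and the use of one factor to compensate for another occurs throughout the papers cited above. Colouring a barycentric subdivision by dimension is a classical device of dimension theory, and one colour per factor is also the pattern of Dranishnikov's embeddings in products of trees \cite{Dra}. Lemma~\ref{product} is standard (see \cite{Brick}), and Lemma~\ref{reduction} is essentially Dison's reduction; both are proved below. Section~\ref{iso2} combines splittings like those in Dison's proof of (4) with a comparison to products of free groups, as used in \cite{AI}. What appears to be new is Proposition~\ref{pull}.

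Section~\ref{notation} recalls the background, Section~\ref{main} proves Theorems~\ref{A} and~\ref{B}, and Section~\ref{free} proves Corollary~\ref{C}. We do not treat the separate results of \cite{Dison} on Bestvina--Brady groups and on lower bounds.

\section{Notation and filling functions}\label{notation}

A word in the generators of a group is \emph{null-homotopic} if it represents $1$. Given a finite presentation $\langle X\mid R\rangle$, an \emph{expression} for such a word $w$ is a free equality
\[
w\FreeEq\prod_{j=1}^N u_jz_ju_j^{-1},\qquad z_j\in R^{\pm1}.
\]
It has \emph{area} $N$ and \emph{radius} $\max_j|u_j|$. We call $(\alpha,\rho)$ an \emph{area-radius pair} if every null-homotopic word of length at most $l$ has an expression of area at most $\alpha(l)$ and radius at most $\rho(l)$. Such pairs exist, since there are only finitely many words of each length. The least possible $\alpha$ is the \emph{Dehn function}.

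Write $f\preceq g$ if $f(l)\leq Cg(Cl+C)+Cl+C$ for some integer $C$ and all $l$. Dehn functions are taken up to the associated equivalence, and $g$ is an \emph{isoperimetric function} if the Dehn function is $\preceq g$. The \emph{distortion function} of a finitely generated subgroup $H\leq D$ gives the greatest word length in $H$ of an element of $H$ whose length in $D$ is at most $l$.

We use the following standard facts; see \cite{Bridson,Brick}.
\begin{itemize}
\item Finite index subgroups are undistorted. Commensurable subgroups of $D$ agree as to finite generation and finite presentability, and have equivalent Dehn functions and distortion functions.
\item The Dehn function of a retract is $\preceq$ that of the ambient group.
\item A finitely presented group containing $\Z^2$ is not hyperbolic, so its Dehn function is $\succeq l^2$.
\item If a disc is cut into $N$ cells and the edges carry words, then the boundary word is freely equal to a product of $N$ conjugates of the boundary words of the cells.
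\end{itemize}

\begin{lem}\label{product}
Let $(\alpha_i,\rho_i)$ be an area-radius pair for $\Gamma_i=\langle X_i\mid R_i\rangle$, and define $\alpha,\rho$ as in Theorem~\ref{A}. Present $D$ on the disjoint union of the $X_i$, using the $R_i$ and all commutators of letters from different factors. Then $((n+1)\alpha,\rho)$ is an area-radius pair for this presentation.
\end{lem}

\begin{proof}
Let $w$ be null-homotopic of length at most $l$. At most $l^2$ swaps of adjacent letters sort it into $w_1\cdots w_n$, where $w_i$ is a word over $X_i$. Each swap contributes one conjugate of a commutator, with conjugator of length at most $l$. Each $w_i$ is null-homotopic in $\Gamma_i$, so has an expression of area at most $\alpha(l)$ and radius at most $\rho(l)$.
\end{proof}

\section{Full coabelian subdirect products}\label{main}

Throughout this section $H$ and $D$ are as in Theorem~\ref{A}, and the $\Gamma_i$ are finitely generated.

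\subsection{Reduction to a kernel}

\begin{lem}\label{reduction}
There are finite index subgroups $\Gamma_i'\leq\Gamma_i$ and a homomorphism $\theta:D'=\Gamma_1'\times\dots\times\Gamma_n'\to\Z^r$, surjective on each $\Gamma_i'$, whose kernel is commensurable with $H$.
\end{lem}

\begin{proof}
After shrinking $D_0$, we may assume that it is a product of finite index subgroups $\Gamma_i^0\leq\Gamma_i$. Put $H_0=H\cap D_0$. Dividing $D_0/H_0$ by its finite torsion subgroup gives a surjection $\theta_0:D_0\to\Z^r$ whose kernel contains $H_0$ with finite index. Each step in the chain of subgroups
\[
\Gamma_i^0H_0\leq\Gamma_iH_0\leq\Gamma_iH\leq D
\]
has finite index. Hence $A=\bigcap_i\theta_0(\Gamma_i^0)$ has finite index in $\Z^r$, and $A\cong\Z^r$. Take $\Gamma_i'=\Gamma_i^0\cap\theta_0^{-1}(A)$, and let $\theta:D'\to A$ be the restriction of $\theta_0$.
\end{proof}

We may therefore assume that $H=\ker\theta$. Fix finite generating sets $X_i$ of the $\Gamma_i$, taking those of the given presentations in the finitely presented case. Let $d$ be the word metric on $D$ for their disjoint union $X$. It is the sum of the word metrics of the factors. We write $g_i$ for the $i$th coordinate of $g\in D$, and $|v|$ for the $\ell^1$-norm of a vector.

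Constants implied by $O(\cdot)$ depend only on the groups, on $\theta$ and on fixed choices such as generators and presentations. Every element of $D$ lies within $O(1)$ of $D'$, and $|\theta(g)-\theta(g')|=O(d(g,g'))$ for $g,g'\in D'$.

\subsection{Pulling down}

Choose $a_{i1},\dots,a_{ir}\in\Gamma_i'$ mapping to the standard basis of $\Z^r$. Given $v\in\Z^r$, round each coordinate of $tv$ towards zero. As $t$ runs from $0$ to $1$, the resulting lattice point walks from $0$ to $v$ by unit steps; simultaneous steps are taken in order of coordinate. Let $s_i(v,t)\in\Gamma_i'$ be the ordered product of the elements $a_{ik}^{\pm1}$ corresponding to the steps made up to time $t$. At most $|v|\,|t-t'|+r$ steps occur between times $t$ and $t'$, so
\begin{equation}\label{paths}
\begin{gathered}
s_i(v,0)=1,\qquad \theta(s_i(v,t))=tv+O(1),\\
d\big(s_i(v,t),s_i(v,t')\big)=O(|v|\,|t-t'|+1).
\end{gathered}
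\end{equation}
Also $\theta(s_i(v,1))=v$. We need no relation between the paths for different $v$.

\begin{defn}
A \emph{coloured complex} is a complex $T$ of dimension at most $2$ whose closed cells are simplices, with a colour from $\{1,\dots,n\}$ assigned to each vertex so that adjacent vertices have different colours. For an integer $M\geq1$, let $T_M$ be the regular subdivision which cuts each edge into $M$ edges and each triangle into $M^2$ triangles.
\end{defn}

\begin{prop}\label{pull}
Fix a constant $c$. Let $T$ be a coloured complex and $M\geq1$ an integer. Suppose that each vertex of $T$ has a label $g\in D'$ with $|\theta(g)|\leq M$, and that the labels of adjacent vertices are at most $c$ apart. Then there is a map $h$ from the vertices of $T_M$ to $H$ such that:
\begin{itemize}
\item[\textup{(a)}] $d(h(p),h(q))=O(1)$ whenever $p$ and $q$ are adjacent in $T_M$;
\item[\textup{(b)}] $d(h(p),g)=O(|\theta(g)|+1)$ whenever $g$ labels a vertex of a simplex of $T$ containing $p$.
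\end{itemize}
The implied constants depend on $c$, but not on $T$, $M$ or the labels.
\end{prop}

\begin{proof}
Let $\sigma$ be a simplex of $T$. If $\sigma$ has a vertex of colour $i$, let $g^{(i)}$ be its label and $\lambda_i:\sigma\to[0,1]$ its barycentric coordinate. Otherwise let $g^{(i)}$ be the label of any vertex of $\sigma$, and let $\lambda_i=0$. Define $f_\sigma:\sigma\to D'$ coordinatewise by
\begin{equation}\label{formula}
f_\sigma(p)_i=g^{(i)}_i\;s_i\big(-\theta(g^{(i)}),\,\lambda_i(p)\big).
\end{equation}
Let $g$ label any vertex of $\sigma$. Every $g^{(i)}$ is within $c$ of $g$, and $\sum_i\lambda_i=1$. So \eqref{paths} gives
\[
\theta(f_\sigma(p))=\sum_i\theta(g_i)-\sum_i\lambda_i(p)\,\theta(g)+O(1)=O(1).
\]
It also shows that $f_\sigma$ satisfies (a) and (b) on $\sigma$. For (a), note that $|\theta(g^{(i)})|\leq M$ and that $\lambda_i$ changes by at most $1/M$ along an edge of $T_M$.

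If $p$ lies in a face $\tau$ of $\sigma$, then $d(f_\tau(p),f_\sigma(p))=O(1)$. Indeed, the two points have the same $i$th coordinate when the colour $i$ occurs in $\tau$. When it does not, $\lambda_i(p)=0$ in both formulae, so both $i$th coordinates are taken from labels of vertices of $\sigma$, and are at most $c$ apart.

Now let $\tau$ be the smallest simplex containing $p$, put $f=f_\tau(p)$, and define $h(p)=f\,s_1(-\theta(f),1)\in H$. As $\theta(f)=O(1)$, the point $h(p)$ is within $O(1)$ of $f_\sigma(p)$ for every simplex $\sigma$ containing $p$. Hence $h$ satisfies (a) and (b).
\end{proof}

\subsection{Distortion}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Let $\gamma\in H$ with $1\leq d(1,\gamma)\leq l$, and let $T$ be a geodesic edge path from $1$ to $\gamma$. Colour its vertices alternately $1$ and $2$, and label each by a nearest element of $D'$. Proposition~\ref{pull} applies with $M=O(l)$. It gives a sequence of $O(l^2)$ elements of $H$, with consecutive terms $O(1)$ apart. By (b), the sequence begins within $O(1)$ of $1$ and ends within $O(1)$ of $\gamma$. Thus, for a constant $C$ independent of $\gamma$, the element $\gamma$ is a product of $O(l^2)$ elements of the finite set $\{y\in H:d(1,y)\leq C\}$.
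\end{proof}

\subsection{Isoperimetric functions 1}

\begin{proof}[Proof of Theorem~\ref{A}(2) and Theorem~\ref{B}(1)]
Fix a finite generating set $Y$ of $H$ with $1\notin Y$, and spell each element of $Y$ as a word over $X$. Let $w$ be a null-homotopic word over $Y$, let $W$ be its spelling over $X$, and let $l\geq\max\{1,|W|\}$. Lemma~\ref{product} gives an expression
\[
W\FreeEq\prod_{j=1}^N u_jz_ju_j^{-1},\qquad N\leq(n+1)\alpha(l),\quad |u_j|\leq\rho(l).
\]
In the Cayley $2$-complex of $D$, take the paths from $1$ which read $W,u_1,\dots,u_N$, together with a closed $2$-cell bounded by $z_j$ at the end of each $u_j$. Let $T$ be the barycentric subdivision of this subcomplex. Give the barycentres of vertices, edges and $2$-cells the colours $1$, $2$ and $3$ respectively. Label the barycentre of each cell by an element of $D'$ nearest to some vertex of that cell. Adjacent labels are $O(1)$ apart, and all labels are within $O(\rho(l))$ of $1$. So Proposition~\ref{pull} provides a map $h$, with $M=O(\rho(l))$.

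On each edge of $T_M$, directed from $p$ to $q$, write a word over $Y$ representing $h(p)^{-1}h(q)$; the reverse edge carries the inverse word. By (a), and because balls in $D$ are finite, these words can be chosen of length $O(1)$. The paths $W,u_j,z_j$ now carry words $\overline W,\overline u_j,\overline z_j$ over $Y$. Backtracks carry freely trivial words, so
\[
\overline W\FreeEq\prod_{j=1}^N\overline u_j\,\overline z_j\,\overline u_j^{\,-1}.
\]
Call a null-homotopic word over $Y$ \emph{short} if its length is at most a suitably large constant, independent of $w$ and $l$. The cell bounded by $z_j$ is cut into $2|z_j|M^2$ triangles, each carrying a short word. Hence $\overline W$ is freely equal to a product of $O(NM^2)$ conjugates of short words.

It remains to compare $\overline W$ with $w$. Let $\gamma_k\in H$ be represented by the first $k$ letters of $w$. The segment of $W$ which spells the $k$th letter stays within $O(1)$ of $\gamma_k$, so the labels $g$ along it have $\theta(g)=O(1)$. By (b), $h(p)$ is within $O(1)$ of $\gamma_k$ for each vertex $p$ of $T_M$ on this segment. Join each such $h(p)$ to $\gamma_k$ by a word over $Y$ of length $O(1)$. This produces an annulus between the loops $\overline W$ and $w$, cut into $O(lM)$ triangles which carry short words.

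Altogether, $w$ is freely equal to a product of
\[
O(NM^2+lM)=O\big(\alpha(l)\rho(l)^2\big)
\]
conjugates of short words. There are finitely many short words, so they form a finite presentation of $H$. The estimate holds for every $l\geq C|w|+C$, for a suitable constant $C$. Thus $\rho^2\alpha$ is an isoperimetric function, with no monotonicity assumption on $\alpha$ or $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
If $r\geq1$ then $\rho^2\alpha\leq\rho^{2r}\alpha$. If $r=0$ then $H$ has finite index in $D$, and Lemma~\ref{product} applies.
\end{proof}

\subsection{Isoperimetric functions 2}\label{iso2}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Passing to finite index does not change the $\delta_i$, so we may assume that $D'=D$. Let $\Gamma_i=\langle X_i\mid R_i\rangle$, let $E_i$ be the free group on $X_i$, and put $E=E_1\times\dots\times E_n$. We also write $\theta$ for the composite $E\to D\to\Z^r$. Its kernel $\widetilde H$ maps onto $H$. Free groups have the area-radius pair $(0,0)$, so by Theorem~\ref{B}(1) there is a finite presentation $\widetilde H=\langle Y\mid S\rangle$ with Dehn function $O(l^4)$.

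Fix $i$. Since $n>r$, we can lift the basis vectors of $\Z^r$ to $r$ different factors of $E$, none of them $E_i$. These lifts commute, and so define a homomorphic section $\psi_i:\Z^r\to E$ of $\theta$ whose image centralises $E_i$. Then
\[
E_i\to\widetilde H,\qquad u\mapsto u\,\psi_i(-\theta(u))
\]
is a homomorphism. It fixes every $u$ which is trivial in $\Gamma_i$, because such $u$ have $\theta(u)=0$. Lift it to a homomorphism $\phi_i$ from $E_i$ to the free group on $Y$. The words in $\phi_i(R_i)$ are trivial in $H$.

Let $w$ be a word over $Y$ of length at most $l$ which is trivial in $H$. In $E$ it represents an element $(w_1,\dots,w_n)$, where $w_i$ has length at most $Cl$ and is trivial in $\Gamma_i$; here $C$ is a constant. Therefore
\[
w=\phi_1(w_1)\cdots\phi_n(w_n)\quad\text{in }\widetilde H.
\]
Both sides have length $O(l)$, so this equality requires $O(l^4)$ relators from $S$. Applying $\phi_i$ to an expression for $w_i$ writes $\phi_i(w_i)$ as a product of at most $\delta_i(Cl)$ conjugates of words in $\phi_i(R_i)^{\pm1}$. Hence $\langle Y\mid S,\phi_1(R_1),\dots,\phi_n(R_n)\rangle$ presents $H$, with Dehn function at most $O(l^4)+\sum_i\delta_i(Cl)$.
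\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(4)]
Note that $\beta$ is non-decreasing, and that $\beta_1(l),\beta_2(l)\leq\beta(l)$ for $l\geq1$. If $r=0$ then $H$ has finite index in $D=D_1$, and we are done.

If $r\geq1$ then $n\geq\max\{3,2r\}$ gives $n-r\geq2$, so Theorem~\ref{B}(2) applies. Each $\Gamma_i$ is a retract of $D_1$ or $D_2$, so $\delta_i\preceq\beta$. Each $\Gamma_i$ has an element of infinite order, so $D_1$ contains $\Z^2$ and $\beta_1\succeq l^2$. As $\beta_1$ is non-decreasing, there is $\varepsilon>0$ with $\beta_1(l)\geq\varepsilon l^2$, and hence $\beta(l)\geq\varepsilon l^5$, for all large $l$. Thus $l^4+\sum_i\delta_i(l)\preceq\beta(l)$.
\end{proof}

\section{Subdirect products of free groups}\label{free}

\begin{proof}[Proof of Corollary~\ref{C}]
The upper bound is Theorem~\ref{B}(1) with $\alpha(l)=l^2$ and $\rho(l)=l$. For $r\geq2$, killing all but the first two basis elements of each factor retracts $K^3_m(r)$ onto $K^3_2(2)$. The latter group has quartic Dehn function by \cite[Theorem~A]{AII}.
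\end{proof}

In particular, the exponent of $\rho$ in Theorem~\ref{B}(1) cannot be lowered.

\end{document}
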